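\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Partial bubbling in Liouville systems]{Profile of partially bubbling solutions to Liouville systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Liouville system near an isolated blowup point without assuming that the components blow up at the same rate. The coefficient matrix is only required to be symmetric and non-negative. We prove that all bubbling solutions stay uniformly close to a single radial solution if and only if no principal submatrix is a direct sum of two non-zero matrices. In that case the error is linear in the distance to the maximum point, which is optimal. For every matrix we obtain a uniform estimate by finitely many radial solutions, we determine all possible local masses, and we deduce a priori estimates on closed surfaces outside a hypersurface of parameters.
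\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Liouville system
\begin{equation}\label{sys}
\Delta u_i+\sum_{j\in I}a_{ij}h_je^{u_j}=0,\quad i\in I=\{1,\dots,n\},
\end{equation}
in a planar domain. The functions $h_i$ are positive, and throughout
\begin{equation}\label{matrix}
A=(a_{ij})\ \mbox{ is a non-zero symmetric matrix with } a_{ij}\ge 0 .
\end{equation}
Such systems describe equilibria of several mutually attracting species, for instance in chemotaxis; see \cite{CK,CSW}. Their study is governed by the polynomials
$$\Lambda_J(\sigma)=4\sum_{i\in J}\sigma_i-\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j,\quad J\subset I .$$
Let $A$ be irreducible and $h_i\equiv1$. By the work of Chanillo-Kiessling \cite{CK} and Chipot-Shafrir-Wolansky \cite{CSW}, entire solutions with finite masses $\sigma_i=\frac1{2\pi}\int e^{u_i}$ are radial about a common point. The masses that occur are the positive vectors with $\Lambda_I=0$ and $\Lambda_J>0$ for $\emptyset\ne J\subsetneq I$.

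By a \emph{bubbling sequence} we mean solutions $u^k\in C^2(B_1)\cap C(\bar B_1)$ of (\ref{sys}) in the unit disk, with $C^1$ coefficients $h_i^k$, such that $\max_i\max_{\bar B_1}u_i^k\to\infty$ and
\begin{gather}
c_0^{-1}\le h_i^k\le c_0,\quad |\nabla h_i^k|\le c_0,\quad \int_{B_1}h_i^ke^{u_i^k}\le c_0, \label{as1}\\
\operatorname*{osc}_{\partial B_1}u_i^k\le c_0,\qquad \max_{\bar B_1\setminus B_r}u_i^k\le C(r)\quad (0<r<1). \label{as2}
\end{gather}
We write $x^k$ for a maximum point of $\max_iu_i^k$. The \emph{system frozen at $q$} is (\ref{sys}) with the constant coefficients $h_j^k(q)$. The sequence is \emph{fully bubbling} if all $n$ components converge after scaling at $x^k$. For $n=1$, Li \cite{Li} proved that $u^k$ differs from a standard bubble by a bounded amount. Lin and Zhang \cite[Theorem 1.2]{LZ1} extended this as follows.

\medskip
\emph{{\bf Theorem A} (Lin-Zhang) Suppose in addition that $A$ is irreducible and invertible and that $u^k$ is fully bubbling. Then, along a subsequence, there are entire radial solutions $V^k$ of the system frozen at $0$ such that $|u_i^k(x)-V_i^k(x-x^k)|\le C$ in $B_1$.}
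\medskip

Fully bubbling sequences are now well understood. Finer expansions for $C^3$ coefficients are given in \cite{LZ3,HZ} and applied in \cite{CLZ,AFHZ}, and negative singular sources are treated in \cite{GZ2}. Much less is known when some components disappear under the scaling. They may reappear at larger scales and form a tower of bubbles. Partial blowup is studied in \cite{LZ2} in connection with the strong interaction condition on $A^{-1}=(a^{ij})$,
\begin{equation}\label{H2}
a^{ii}\le 0,\qquad a^{ij}\ge0\ \ (i\ne j),\qquad \textstyle\sum_ja^{ij}\ge0 .
\end{equation}
Under (\ref{H2}) the first bubble carries all the mass, so towers do not occur. The a priori estimates and degree formulas of \cite{LZ2,GZ1}, and the recent work \cite{AFHZ}, assume (\ref{H2}).

It is natural to ask whether Theorem A holds without the full bubbling hypothesis. The answer depends only on the positions of the zero entries of $A$. Let $\nu(A)$ be the largest $N$ for which there are $J_1,\dots,J_N\subset I$ such that
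$$A\not\equiv0\ \mbox{ on }J_s\times J_s,\qquad A\equiv0\ \mbox{ on }J_s\times J_l\quad (s\neq l).$$
Each $J_s$ can be shrunk to a set $\{i,j\}$ with $a_{ij}>0$, possibly with $i=j$, and the sets are then disjoint. So $\nu(A)$ is the largest number of non-zero direct summands of a principal submatrix of $A$.

\begin{thm}\label{main}
Let $A$ satisfy (\ref{matrix}). The following are equivalent.
\begin{enumerate}
\item $\nu(A)=1$.
\item For every bubbling sequence there is $C$ such that, for all large $k$,
\begin{equation}\label{sharp}
|u_i^k(x)-V_i^k(x-x^k)|\le C|x-x^k|,\quad x\in B_1,\ i\in I,
\end{equation}
where $V^k$ is the entire radial solution of the system frozen at $x^k$ with $V^k(0)=u^k(x^k)$.
\item Every bubbling sequence with $h_i^k\equiv1$ has a subsequence whose components differ by $O(1)$ from functions that are radial about a common point.
\end{enumerate}
\end{thm}

We have $\nu(A)=1$ whenever the off-diagonal entries are positive. This covers every irreducible $2\times2$ matrix, and every irreducible matrix satisfying (\ref{H2}) (see \cite[Lemma 2.1]{LZ2}). On the other hand
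$$A=\begin{pmatrix}2&1&0\\1&2&1\\0&1&2\end{pmatrix}$$
is irreducible and positive definite with $\nu(A)=2$, so for this matrix Theorem A is false without full bubbling. The linear rate in (\ref{sharp}) is optimal (Remark \ref{optimal}). The solution $V^k$ has finite masses if all $a_{ii}>0$ \cite[Lemma 3.2]{LZ1}, but not in general.

The next result is the form that the uniform estimate takes for an arbitrary matrix.

\begin{thm}\label{general}
Let $A$ satisfy (\ref{matrix}) and let $u^k$ be a bubbling sequence. Along a subsequence there are $N\le\nu(A)$ points $x_1^k,\dots,x_N^k\to0$ and a constant $C$ with the following properties.
\begin{enumerate}
\item $\min_s|x-x_s^k|^2e^{u_i^k(x)}\le C$ in $B_1$.
\item Fix $s$. Let $\Omega_s$ be the set of $x\in B_1$ to which $x_s^k$ is a nearest one of these points. Let $0=d_0<d_1\le\dots\le d_{N-1}$ be their distances from $x_s^k$, and put $d_N=2$. For each $0\le l<N$ there is a radial solution $V=V^{k,s,l}$ in $\R^2\setminus\{0\}$ of the system frozen at $x_s^k$, regular at the origin if $l=0$, such that
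$$|u_i^k(x)-V_i(x-x_s^k)|\le C,\quad x\in\Omega_s,\quad d_l\le|x-x_s^k|\le d_{l+1}.$$
\end{enumerate}
For every $A$ there is a bubbling sequence for which (1) requires $\nu(A)$ points.
\end{thm}

A fully bubbling sequence has $N=1$ (Remark \ref{full}), so this includes an estimate of the form in Theorem A. Along a subsequence we can define the \emph{local mass} $\sigma$ of $u^k$ by
$$\sigma_i=\lim_{r\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B_r}h_i^ke^{u_i^k}.$$
The identity $\Lambda_I(\sigma)=0$ is a familiar consequence of the Pohozaev identity (see \cite[Lemma 4.2]{LZ1} for the fully bubbling case). We find all the constraints on $\sigma$.

\begin{thm}\label{mass}
Let $A$ satisfy (\ref{matrix}). The set of local masses of bubbling sequences is exactly
$$\Sigma=\{\sigma\in[0,\infty)^n\setminus\{0\}:\ \Lambda_I(\sigma)=0,\ \ \Lambda_J(\sigma)\ge0\ \mbox{ for all }J\subset I\}.$$
\end{thm}

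For example, let $n=2$, $a_{11}=a_{22}=1$ and $a_{12}=a\in(0,\frac12)$. Then $\Sigma$ consists of the isolated points $(4,0)$, $(0,4)$ and an arc with end points $(4,4-8a)$, $(4-8a,4)$. The end points are not masses of entire solutions.

Our last result concerns the mean field system on a closed surface $(M,g)$ of area one:
\begin{equation}\label{mf}
\Delta_gu_i+\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=0,\qquad \int_Mu_i=0 .
\end{equation}

\begin{thm}\label{compact}
Let $A$ satisfy (\ref{matrix}). There is a relatively closed set $\Gamma_A\subset(0,\infty)^n$, depending only on $A$ and locally semialgebraic of dimension at most $n-1$, with the following property. For any $(M,g)$ and any positive $h_i\in C^1(M)$, the solutions of (\ref{mf}) are uniformly bounded when $\rho$ ranges over a compact subset of $(0,\infty)^n\setminus\Gamma_A$.
\end{thm}

Thus the Leray-Schauder degree of (\ref{mf}) is defined off $\Gamma_A$ without (\ref{H2}). We do not compute it here.

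The proof of Theorem A relies on the fact that all densities decay at a definite rate faster than $|x|^{-2}$ outside one bubble. In a tower the decay rate may be arbitrarily close to $2$, and small errors in the masses are amplified along the necks. We use instead the symmetric decreasing rearrangements of the components. They solve the radial system up to an almost non-negative defect, and the Pohozaev identity shows that the total defect inside radius $r$ is $O(r^\delta)$. This is enough for the rearrangements to follow an exact solution through any number of scales. The combination of the isoperimetric inequality with the Pohozaev identity is an idea that Chanillo and Kiessling \cite{CK} used to prove symmetry of entire solutions, and our argument is a local, quantitative version of it. For one equation, rearrangements were used in blowup analysis by Shafrir \cite{Sh} and Chen-Lin \cite{CL}.

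Section two proves an estimate on annuli that is valid for every matrix. Theorems \ref{general} and \ref{mass} are derived from it in section three. Section four contains the proof of Theorem \ref{main}, together with the example that completes Theorem \ref{general}. Theorem \ref{compact} is proved in section five, and the Pohozaev identity in the appendix.

\section{A uniform estimate on annuli}

In this section we consider one solution. Let $a_{ij}\le K$, let $F_j\ge0$ be bounded functions with compact support in $\R^2$, and put $p_j=-\frac1{2\pi}\log|\cdot|*F_j$. We assume that $\int F_j\le K$ and that in $B_2$
\begin{equation}\label{rep}
F_i=h_ie^{u_i},\quad u_i=\sum_ja_{ij}p_j+g_i,\quad \Delta g_i=0,\quad|\nabla g_i|+|\nabla\log h_i|\le K .
\end{equation}
We also assume, for some $r_0\in[0,1)$, that
\begin{equation}\label{decay}
|x|^2F_i(x)\le K,\quad r_0/2\le|x|<2 .
\end{equation}
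The constants $C$ and $\delta$ depend only on $n$ and $K$. We write $r=|x|=e^t$ and $t_0=\log r_0\ge-\infty$. A dot denotes $d/dt$, and a bar denotes the mean over $\partial B_r$. Set
$$f_i(t)=r^2\bar F_i(r),\qquad f=\sum_if_i,\qquad \mu_i(t)=\int_{-\infty}^tf_i=\frac1{2\pi}\int_{B_r}F_i .$$
Then $r\bar p_j'=-\mu_j$ and $r\bar u_i'=-(A\mu)_i$. Splitting the integral for $\nabla p_j(x)$ at $B(x,r/2)$, we find
\begin{equation}\label{harnack}
r|\nabla p_j|+r|\nabla u_i|+|u_i-\bar u_i|+f\le C,\quad t_0\le t\le0 .
\end{equation}

\begin{prop}\label{annulus}
There is a radial solution $V$ in $\R^2\setminus\{0\}$ of the system frozen at $0$, regular at the origin if $r_0=0$, such that
$$|u_i-V_i|+r|V_i'|\le C,\quad r_0\le r\le1 .$$
Moreover, for $t_0\le t\le0$ and $J\subset I$,
\begin{equation}\label{lam}
\Lambda_J(\mu(t))\ge-C(f(t)+e^{\delta t}),\qquad|\Lambda_I(\mu(t))|\le C(f(t)+e^{\delta t}).
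\end{equation}
\end{prop}

A radial function $V$ solves the frozen system if and only if $W_i(t)=V_i(e^t)+2t+\log h_i(0)$ solves
\begin{equation}\label{ode}
\ddot W_i+\sum_ja_{ij}e^{W_j}=0 .
\end{equation}
The $W_i$ are concave, so solutions of (\ref{ode}) exist for all $t$. We begin with a stability lemma for this system.

\begin{lem}\label{shadow}
Let $0<\gamma\le1$, and let $z\in C^2((t_0,0])$ satisfy
$$z_i\le K,\quad|\dot z_i|\le K,\quad\int_{t_0}^0e^{z_i}\le K,\quad\Big|\ddot z_i+\sum_ja_{ij}e^{z_j}\Big|\le Ke^{\gamma t}.$$
Let $W$ solve (\ref{ode}), and suppose that $\xi=W-z$ satisfies $e^{-\gamma t/2}(|\xi|+|\dot\xi|)\to0$ as $t\downarrow t_0$. Then $|\xi|+|\dot\xi|\le C(n,K,\gamma)e^{\gamma t}$ on $(t_0,0]$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{shadow}:} Let $Z=|\dot\xi|+\frac\gamma2|\xi|$. As long as $|\xi|\le1$,
$$\dot Z\le\Big(\frac\gamma2+C\sum_je^{z_j}\Big)Z+Ce^{\gamma t}.$$
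Gronwall's inequality applied to $e^{-\gamma t/2}Z$ gives $Z\le Ce^{\gamma t}$. If $|\xi|$ first reaches $1$ at $t_*$, then $t_*\ge-C$, $W_i(t_*)\le C$ and $|\dot W(t_*)|\le C$. By concavity $W_i\le C$ on $[t_*,0]$. Hence $|\ddot W|\le C$ there, and the estimate follows on this interval too. $\Box$

\medskip

Next we look for circles on which $u$ is almost radial. Define
$$\eta(t)=r+\max_j\max_{\partial B_r}r|\nabla(p_j-\bar p_j)|,\quad t_0\le t\le0 .$$
By (\ref{rep}) and (\ref{harnack}) we have $\eta\le C$, and on $\partial B_r$
\begin{equation}\label{osc}
|u_i-\bar u_i|\le C\eta,\qquad r^2|F_i-\bar F_i|\le Cf\eta .
\end{equation}
The Pohozaev identity (see the appendix) gives
\begin{equation}\label{poh}
2f(t)-\Lambda_I(\mu(t))=O(\eta(t)).
\end{equation}

\begin{lem}\label{good}
There is $\delta\in(0,1)$ such that, for each finite $t\in[t_0,0]$, we have $\eta\le Ce^{\delta t}$ on some interval $[t_1,t_2]\subset[t,0]$ of length $2\delta|t|$.
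\end{lem}

\noindent{\bf Proof of Lemma \ref{good}:} The function $p_j-\bar p_j$ is the potential of $F_j-\bar F_j$, which has mean zero on each circle. So for $|y|<|x|$ we may subtract $x/|x|^2$ from the kernel $(x-y)/|x-y|^2$. This gives
$$|x||\nabla(p_j-\bar p_j)(x)|\le\frac1{2\pi}\int\frac{\min(|x|,|y|)}{|x-y|}|F_j-\bar F_j|(y)\,dy .$$
For $|x|=e^\tau$, the mean of the last kernel over $|y|=e^s$ is at most $C\mathcal K(\tau-s)$, where $\mathcal K(s)=e^{-|s|}(1+\log^+\frac1{|s|})$.

Divide $[t,0]$ into $n_0$ equal intervals. One of them, $T=[a,b]$, has $\int_Tf\le C/n_0$. Since $f\le C$, we get $\|f\|_{L^2(T)}\le Cn_0^{-1/2}$. Put $\chi(\tau)=e^{(a-\tau)/2}+e^{(\tau-b)/2}$. We claim that
$$\eta(\tau)\le C\chi(\tau)+C\int_T\mathcal K(\tau-s)f(s)\eta(s)\,ds,\quad\tau\in T .$$
Within distance $1$ of $a$ or $b$ this follows from $\eta\le C$. For the other $\tau$ we use (\ref{osc}) where $\log|y|\in T$, and the bound on $\int F_j$ elsewhere.

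Now $\chi(s)\le e^{|\tau-s|/2}\chi(\tau)$ and $e^{|s|/2}\mathcal K(s)\in L^2(\R)$. Hence
$$\max_T\frac\eta\chi\le C+Cn_0^{-1/2}\max_T\frac\eta\chi,$$
with $C$ independent of $n_0$. Fixing $n_0$ large, we obtain $\eta\le C\chi$. We take $\delta=1/(6n_0)$ and let $[t_1,t_2]$ be the middle third of $T$. $\Box$

\medskip

Let $H_i$ be the harmonic function in $B_1$ with boundary values $u_i-\bar u_i(1)$. It is bounded and vanishes at $0$, so $|H_i|\le C|x|$. Set $v_i=u_i-H_i+\log h_i(0)$. Then $v_i$ is superharmonic in $B_1$, constant on $\partial B_1$, and $\log F_i=v_i+O(|x|)$. Let $v_i^*$ be its symmetric decreasing rearrangement, and for $t\le0$ define
\begin{gather*}
y_i(t)=r^2e^{v_i^*(r)},\qquad m_i(t)=\int_{-\infty}^ty_i=\frac1{2\pi}\max_{|E|=\pi r^2}\int_Ee^{v_i},\\
D_i=\dot y_i-(2-(Am)_i)y_i .
\end{gather*}
Here $E$ ranges over subsets of $B_1$. The defect $D_i$ would vanish for a radial solution of the frozen system.

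We use Talenti's inequality \cite{Ta}: if $v$ is constant on $\partial B_1$ and $-\Delta v$ is bounded and non-negative, then $v^*$ is Lipschitz and
$$-r(v^*)'(r)\le\frac1{2\pi}\max_{|E|=\pi r^2}\int_E(-\Delta v)\quad\mbox{for a.e. }r .$$
Let $r'=\max(r,r_0)$ and $|E|=\pi r^2$. Splitting $E$ at $\partial B_{r'}$ and using (\ref{decay}), we get $\int_E|x|F_j\le Cr'$. Therefore $-r(v_i^*)'\le(Am)_i+Cr'$, that is,
\begin{equation}\label{sign}
D_i\ge-C\max(r,r_0)\,y_i,\quad t\le0 .
\end{equation}
The functions $P_J=2\sum_{i\in J}y_i-\Lambda_J(m)$ vanish at $t=-\infty$, and by the symmetry of $A$
\begin{equation}\label{PJ}
\dot P_J=2\sum_{i\in J}D_i-2\sum_{i\in J,\,j\notin J}a_{ij}y_im_j .
\end{equation}

\begin{lem}\label{defect}
For $t_0\le t\le0$,
$$C^{-1}f_i\le y_i\le Cf_i,\qquad|m_i-\mu_i|\le C(f_i+e^t),\qquad\int_{-\infty}^t|D_i|\le Ce^{\delta t}.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{defect}:} Put
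$$\theta=\min_{\partial B_r}v_i=\min_{\bar B_r}v_i,\qquad\Theta=\max_{\bar B_1\setminus B_r}v_i,\qquad G_i(t)=r^2(e^\Theta-e^\theta).$$
Then $\theta\le v_i^*(r)\le\Theta$. For $|E|=\pi r^2$ we have $\int_Ee^{v_i}-\int_{B_r}e^{v_i}\le\pi G_i$, since $|E\setminus B_r|=|B_r\setminus E|$. Consequently
\begin{equation}\label{compare}
|y_i-f_i|+|m_i-\mu_i|\le C(G_i+r).
\end{equation}
Since $\bar v_i$ is non-increasing, (\ref{harnack}) shows that $\theta$ and $\Theta$ both equal $\bar v_i(r)+O(1)$. The first two assertions follow.

Now take $[t_1,t_2]$ from Lemma \ref{good} and write $r_l=e^{t_l}$. Note that $r_1\le\eta(t_1)\le Ce^{\delta t}$. For $r_1\le|x|\le r_2$, (\ref{osc}) gives $|v_i-\bar v_i|\le Ce^{\delta t}$, while $\bar v_i\le\bar v_i(r_1)$. For $|x|\ge r_2$, (\ref{decay}) gives $r_1^2e^{v_i}\le C(r_1/r_2)^2=Ce^{4\delta t}$. Hence $G_i(t_1)\le Ce^{\delta t}$. By (\ref{PJ}), (\ref{compare}) and (\ref{poh}),
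$$2\sum_i\int_{-\infty}^{t_1}D_i=P_I(t_1)=O(e^{\delta t}).$$
By (\ref{sign}), the integral of the negative part of $D_i$ up to $t_1$ is at most $Cr_1$. Since $t\le t_1$, the last assertion follows. $\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{annulus}:} By (\ref{PJ}) and Lemma \ref{defect}, $P_J\le Ce^{\delta t}$ and $|P_I|\le Ce^{\delta t}$. Together with the first two assertions of that lemma, this gives (\ref{lam}).

The function $2-(Am)_i$ is non-increasing and tends to $2$ at $-\infty$. So there is a finite $s_i\in[t_0,0]$ such that it is at least $\delta/2$ on $(t_0,s_i)$ and at most $\delta/2$ on $(s_i,0)$. Define
$$z_i(t)=\log y_i(s_i)+\int_{s_i}^t\big(2-(Am)_i\big).$$
For $s$ between $s_i$ and $t$, in either order, $\int_s^t(2-(Am)_i)\le\delta(t-s)/2$. Variation of constants and Lemma \ref{defect} give
$$|y_i(t)-e^{z_i(t)}|\le e^{\delta t/2}\int_{t_0}^0e^{-\delta s/2}|D_i(s)|\,ds\le Ce^{\delta t/2}.$$
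Since $\ddot z_i=-\sum_ja_{ij}y_j$, the function $z$ solves (\ref{ode}) up to an error $O(e^{\delta t/2})$.

At $t=s_i$ we have $z_i=\bar v_i+2t+O(1)$. The derivative of $z_i-\bar v_i-2t$ is $(A(\mu-m))_i$, and $\int_{t_0}^0|m-\mu|\le C$. Thus
$$z_i=\bar u_i+2t+\log h_i(0)+O(1),\quad t_0\le t\le0 .$$
In particular $e^{z_i}\le Cf_i$, so $z$ satisfies the hypotheses of Lemma \ref{shadow} with $\gamma=\delta/2$.

If $r_0>0$, let $W$ have the Cauchy data of $z$ at $t_0$. If $r_0=0$, then $m=O(e^{2t})$, with a constant depending on $u$. Hence $z_i-2t$ has a limit at $-\infty$, and we let $W$ be the solution, regular at the origin, for which $W_i-2t$ has the same limit. Then $|W-z|+|\dot W-\dot z|=O(e^{2t})$. In both cases Lemma \ref{shadow} and (\ref{harnack}) complete the proof. $\Box$

\section{Proof of Theorems \ref{general} and \ref{mass}}

Let $u^k$ be a bubbling sequence. We pass to subsequences freely and often omit $k$. Put $F_i=h_ie^{u_i}$ in $B_1$ and $F_i=0$ outside. By Green's formula and (\ref{as1})--(\ref{as2}), $u_i$ has bounded oscillation on $\bar B_1\setminus B_{1/8}$, and (\ref{rep}) holds in $B_{3/4}$ with $K$ independent of $k$. Therefore
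\begin{equation}\label{scale}
u(q+Ry)+2\log R
\end{equation}
satisfies (\ref{rep}) in $B_2$, with a uniform $K$, whenever $B(q,2R)\subset B_{3/4}$.

We first carry out the usual selection of bubbles (compare \cite{LS}).

\begin{lem}\label{select}
There is a set $X=\{x_1,\dots,x_N\}$ of points tending to $0$, with $x_1=x^k$, such that $\dist(x,X)^2e^{u_i(x)}\le C$ in $B_1$. Moreover, with $\epsilon_s=\exp(-\frac12\max_iu_i(x_s))\to0$,
$$\frac{|x_s-x_l|}{\epsilon_s}\to\infty\quad(l\ne s),\qquad\int_{B(x_s,\epsilon_s)}\sum_iF_i\ge c>0 .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{select}:} Suppose $x_1,\dots,x_{s-1}$ are chosen, and let $d$ be the distance to them. If $\max_id^2e^{u_i}$ is unbounded, let $x_s$ be its maximum point. Then $x_s\to0$, $\epsilon_s=o(d(x_s))$, and $e^{u_i}\le4\epsilon_s^{-2}$ on $B(x_s,d(x_s)/2)$.

Thus for every chosen point $x_l$ and every $R$, we have $e^{u_i}\le4\epsilon_l^{-2}$ on $B(x_l,R\epsilon_l)$ for large $k$. Since $d^2e^{u_i}$ is unbounded at $x_s$, this forces $|x_s-x_l|/\epsilon_l\to\infty$ for $l<s$. By (\ref{rep}) it also gives $|\nabla u_i|\le C/\epsilon_l$ on $B(x_l,\epsilon_l)$, with $C$ depending only on $A$ and $c_0$. So each of these disjoint disks carries a mass at least $c$, and the process stops. $\Box$

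\medskip

We call the $x_s$ \emph{centers}. As in (\ref{harnack}), $|\nabla u_i|\le C/\dist(x,X)$ in $B_{1/2}$.

\medskip

\noindent{\bf Proof of Theorem \ref{mass}:} Let $\sigma$ be a local mass. Lemma \ref{select} shows that $\sigma\ne0$. It also shows that (\ref{scale}), with $q=0$ and $R=1/4$, satisfies (\ref{decay}) with $r_0\to0$. Integrate (\ref{lam}) over $[T,T+1]$, and note that $\int_T^{T+1}f=\sum_i(\mu_i(T+1)-\mu_i(T))$. Letting $k\to\infty$ and then $T\to-\infty$, we obtain $\sigma\in\Sigma$.

The polynomial $\Lambda_I$ is concave in each variable separately. So its minimum over the box $0\le\alpha_i\le\sigma_i$ is attained at a vertex, where it equals some $\Lambda_J(\sigma)$. Hence
\begin{equation}\label{box}
\sigma\in\Sigma,\quad0\le\alpha\le\sigma\quad\Longrightarrow\quad\Lambda_I(\alpha)\ge0 .
\end{equation}

Conversely, let $\sigma\in\Sigma$ have support $S$, and fix $\theta\in(0,1)$. For $0<\lambda\le\theta$ consider the radial solutions of
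$$-\Delta v_i=2\pi\lambda\sum_{j\in S}a_{ij}\sigma_j\frac{e^{v_j}}{\int_{B_1}e^{v_j}}\ \mbox{ in }B_1,\qquad v_i=0\ \mbox{ on }\partial B_1,\quad i\in S .$$
(This subcritical problem is studied in \cite{CSW}; we include the short argument.) The functions $u_i=v_i+\log(2\pi\lambda\sigma_i/\int e^{v_i})$ solve the subsystem indexed by $S$ with $h_i\equiv1$. They are non-increasing in $r$, so they satisfy (\ref{as1})--(\ref{as2}). If they were not bounded above, the first part of the proof would give $0\ne\alpha\le\theta\sigma$ with $\Lambda_I(\alpha)=0$. But by (\ref{box})
$$\Lambda_I(\alpha)=\theta^2\Lambda_I(\alpha/\theta)+4(1-\theta)\sum_i\alpha_i>0 .$$
So the $v_i$ are uniformly bounded, and Schaefer's fixed point theorem gives a solution for $\lambda=\theta$.

Give the components outside $S$ very negative initial values. By continuous dependence for the radial ODE, we get a radial solution $u$ of the whole system whose masses in $B_1$ are within $1-\theta$ of $\theta\sigma$. Let $\theta\to1$. For radial solutions (\ref{poh}) holds with no error, so $2\sum_ie^{u_i(1)}\to\Lambda_I(\sigma)=0$. Since $|ru_i'|\le C$, each $u_i$ tends to $-\infty$ away from the origin. We have obtained a bubbling sequence with local mass $\sigma$. $\Box$

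\medskip

We say that $r_k\to0$ is an \emph{admissible scale} at $x_s$ if each center lies at distance $o(r_k)$ or at least $2r_k$ from $x_s$. Then (\ref{scale}), with $q=x_s$ and $R=r_k$, satisfies (\ref{as1})--(\ref{as2}). We call its local mass $\alpha$ the \emph{mass at the scale $r_k$}. The rescaled sequence is either bubbling or bounded above, and in both cases
\begin{equation}\label{atom}
0\le\alpha\le\sigma,\qquad\Lambda_I(\alpha)=0 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{general}:} Statement (1) is contained in Lemma \ref{select}. Suppose $N\ge2$, and let $\alpha^s$ be the mass at $x_s$ at the scale $\frac12\min_{l\ne s}|x_s-x_l|$. By Lemma \ref{select}, $\alpha^s\ne0$, so $\langle\alpha^s,A\alpha^s\rangle=4\sum_i\alpha_i^s>0$. The corresponding disks are disjoint, so $\alpha^s+\alpha^l\le\sigma$ for $s\ne l$. By (\ref{box}) and (\ref{atom}),
\begin{equation}\label{noint}
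0\le\Lambda_I(\alpha^s+\alpha^l)=-2\langle\alpha^s,A\alpha^l\rangle .
\end{equation}
Thus the supports of the $\alpha^s$ are sets as in the definition of $\nu(A)$, and $N\le\nu(A)$.

For $r\le1/4$ let $\bar u_i^s(r)$ be the mean of $u_i$ over $\partial B(x_s,r)$. Put
$$w_i^s(r)=\bar u_i^s(r)+2\log r,\qquad\mu_i^s(r)=\frac1{2\pi}\int_{B(x_s,r)}F_i .$$
Since $\bar u_i^s$ is non-increasing, Jensen's inequality gives the first of the relations
\begin{equation}\label{w}
w_i^s\le C,\qquad r(w_i^s)'=2-(A\mu^s)_i .
\end{equation}
Let $x\in\Omega_s$ and $r=|x-x_s|\le1/4$. The difference between $p_j(x)$ and the mean of $p_j$ over $\partial B(x_s,r)$ is
$$\frac1{2\pi}\int\log\frac{\max(r,|y-x_s|)}{|x-y|}F_j(y)\,dy .$$
The logarithm is bounded outside $B(x,r/2)$, and $F_j\le Cr^{-2}$ inside. Hence
\begin{equation}\label{mean}
u_i(x)=\bar u_i^s(r)+O(1).
\end{equation}
For $|x-x_s|\ge1/4$ we have $u_i(x)=\bar u_i^s(1/4)+O(1)$.

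Now fix $l$ and let $R=d_{l+1}/8$. If $4d_l<R$, Proposition \ref{annulus} applies to (\ref{scale}) with $q=x_s$ and $r_0=4d_l/R$. It gives $V$ with $|V_i-\bar u_i^s|+r|V_i'|\le C$ on $[4d_l,R]$. If $4d_l\ge R$, let $V$ have the Cauchy data of $\bar u^s$ at $R$. In both cases the rest of $[d_l,d_{l+1}]$ has bounded length in the variable $\log r$. By concavity in (\ref{ode}), the bounds $r^2e^{V_i}+r|V_i'|\le C$ persist there. With (\ref{w}) and (\ref{mean}) this proves (2). The last sentence of the theorem is proved at the start of the next section. $\Box$

\begin{rem}\label{full}
If $u^k$ is fully bubbling and $N\ge2$, then all components of $\alpha^1$ are positive, while $A\alpha^2\ne0$. This contradicts (\ref{noint}), so $N=1$.
\end{rem}

\section{Proof of Theorem \ref{main}}

It is clear that (2) implies (3).

\medskip

\noindent{\bf Proof that (3) implies (1):} Take sets $J_1,\dots,J_\nu$ as in the definition of $\nu=\nu(A)$. We may assume that each $J_s$ is either a single index with $a_{ii}>0$, or a pair with $a_{ii}=a_{jj}=0<a_{ij}$. Call this positive entry $a_s$, and let $S=\bigcup J_s$. Choose distinct points $q_s\to0$ and $\epsilon=o(\min_{s\ne l}|q_s-q_l|)$, $\epsilon\to0$, and set
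\begin{gather*}
U_s=\log\frac{8\epsilon^2}{(\epsilon^2+|x-q_s|^2)^2},\\
u_i^0=U_s-\log a_s\quad(i\in J_s),\qquad u_i^0=\sum_s\sum_{j\in J_s}\frac{a_{ij}}{a_s}U_s\quad(i\notin S).
\end{gather*}
Then $u^0$ solves, for $\lambda=0$,
$$\Delta u_i+\sum_{j\in S}a_{ij}e^{u_j}+\lambda\sum_{j\notin S}a_{ij}e^{u_j}=0\ \mbox{ in }B_1,\qquad u=u^0\ \mbox{ on }\partial B_1 .$$
After taking the sum and difference within each pair, the linearization at $u^0$ is triangular. Its diagonal entries are among $\Delta$, $\Delta-e^{U_s}$ and $\Delta+e^{U_s}$. Under stereographic projection the last operator becomes $\Delta_{\mathbb S^2}+2$ on a cap larger than a hemisphere. By strict domain monotonicity, the first two Dirichlet eigenvalues of this cap satisfy $\lambda_1<2<\lambda_2$. So the linearization is invertible.

For each $k$ the implicit function theorem gives a solution with $|u-u^0|\le1$ for all small $\lambda>0$. Add $\log\lambda$ to the components outside $S$, with $\lambda$ so small that they become negative. The result is a bubbling sequence with $h_i\equiv1$ and $u_i=U_s+O(1)$ for $i\in J_s$. Statement (1) of Theorem \ref{general} requires a point within $O(\epsilon)$ of each $q_s$, hence $\nu$ points.

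Suppose $\nu\ge2$ and put $d=|q_1-q_2|$. Any point $q$ is at distance at least $d/2$ from one of $q_1,q_2$, say from $q_1$. The circle about $q$ through $q_1$ contains a point at distance $d/2$ from $q_1$. So for $i\in J_1$ the oscillation of $u_i$ on the part of this circle in $B_1$ is at least $4\log(d/\epsilon)-C\to\infty$. Thus (3) fails. $\Box$

\medskip

In the rest of this section $\nu(A)=1$. It suffices to prove (\ref{sharp}) along a subsequence of any given subsequence. We replace $u$ by (\ref{scale}) with $q=x^k$ and $R=1/4$, and use the notation of section two. We may assume that $u_1(0)$ is the maximum of all components, and we put $\epsilon=e^{-u_1(0)/2}$. There is only one center, so
\begin{equation}\label{simple}
F_i\le C(\epsilon+|x|)^{-2}\ \mbox{ in }B_2,\qquad|\nabla u_i|\le C(\epsilon+|x|)^{-1}\ \mbox{ in }B_1 .
\end{equation}

Let $\epsilon\le r_k\to0$. We distinguish Case I, where $r_k/\epsilon$ is bounded, from Case II, where $r_k/\epsilon\to\infty$. By (\ref{simple}) there is $J\subset I$ such that
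$$u_i(r_ky)+2\log r_k+\log h_i(0)\ \to\ \begin{cases}U_i(y),&i\in J,\\-\infty,&i\notin J,\end{cases}$$
locally uniformly in $\R^2\setminus\{0\}$. In Case I the convergence holds in $\R^2$ and $1\in J$. Let $\alpha$ be the mass at the scale $r_k$. It is zero in Case I and non-zero in Case II. We have
$$-\Delta U_i=\sum_{j\in J}a_{ij}e^{U_j}+2\pi(A\alpha)_i\delta_0,\quad i\in J .$$
We call an index $i\in J$ \emph{anchored} if $i=1$ in Case I, or if $(A\alpha)_i>0$ in Case II.

The next two lemmas are known for irreducible invertible matrices, when there is no source \cite{CSW,LZ3} or when all components have negative sources \cite{LZ4}. We need them for arbitrary submatrices of $A$ and for sources that may vanish in some components.

\begin{lem}\label{radial}
Every irreducible block of $(a_{ij})_{i,j\in J}$ contains an anchored index. For $i\in J$, the function $U_i$ is radial about $0$, $U_i'<0$, and $r^2e^{U_i}\le C\min(r,1/r)^\kappa$ for some $\kappa>0$.
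\end{lem}

\noindent{\bf Proof of Lemma \ref{radial}:} Let $\beta_i=\frac1{2\pi}\int e^{U_i}$ for $i\in J$, and $\beta_i=0$ otherwise. Then $\alpha+\beta\le\sigma$. By (\ref{simple}), $U_i=\bar U_i+O(1)$. The function $\bar U_i+2t$ is concave in $t$ and its exponential is integrable. Its slopes at $\mp\infty$ therefore give
$$(A\alpha)_i<2<(A(\alpha+\beta))_i,\quad i\in J .$$
This proves the decay estimate. It follows that $e^{U_j}\in L^p_{loc}(\R^2)$ for some $p>1$, and that $U_i+(A\alpha)_i\log|y|$ is continuous.

We also see that $(A\beta)_i>0$ for $i\in J$, so every block is non-zero. In Case I there is only one block, because $\nu(A)=1$. In Case II, $\langle\alpha,A\alpha\rangle>0$ by (\ref{atom}). A block without an anchored index, together with the support of $\alpha$, would then give $\nu(A)\ge2$.

Each $U_i$ is real analytic and non-constant in $\R^2\setminus\{0\}$, so its level sets and its critical set have measure zero. Let $Q_j(a)=\frac1{2\pi}\max_{|E|=a}\int_Ee^{U_j}$. For almost every $\lambda<\sup U_i$ the set $E=\{U_i>\lambda\}$ is smooth and bounded, and $0\notin\partial E$. The isoperimetric and Cauchy-Schwarz inequalities give
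\begin{align*}
4\pi|E|\le|\partial E|^2&\le\int_{\partial E}|\nabla U_i|\int_{\partial E}\frac1{|\nabla U_i|}\\
&\le2\pi\Big((A\alpha)_i+\sum_{j\in J}a_{ij}Q_j(|E|)\Big)\int_{\partial E}\frac1{|\nabla U_i|}.
\end{align*}
Multiply by $e^\lambda/(4\pi^2)$ and integrate in $\lambda$. By the coarea formula,
$$2\beta_i\le(A\alpha)_i\beta_i+\sum_{j\in J}a_{ij}\int_0^\infty Q_j\,dQ_i .$$
Summing over $i$ we get $2\sum_i\beta_i\le\langle A\alpha,\beta\rangle+\frac12\langle A\beta,\beta\rangle$, which says that $\Lambda_I(\alpha+\beta)\le\Lambda_I(\alpha)=0$. By (\ref{box}), equality holds throughout.

So almost every $E$ is a disk with $|\nabla U_i|$ constant on its boundary. Near a regular value other than $U_i(0)$ this holds for all levels, by continuity. These level circles are parallel curves, hence concentric. By analyticity $U_i$ is radial about their center $q_i$. Being superharmonic with null level sets, it is strictly decreasing.

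If $j\in J$ and $a_{ij}>0$, equality also shows that almost every disk about $q_i$ maximizes $\int_Ee^{U_j}$ for its area. Hence $q_j=q_i$. An anchored component has its maximum or its pole at $0$, so all $q_i=0$. Finally $U_i'<0$, because $-\Delta U_i>0$. $\Box$

\begin{lem}\label{kernel}
Let $\Phi=(\Phi_i)_{i\in I}$ have mean zero on every circle about $0$, and suppose that $|\Phi|\le C|y|^{1/2}$ and
$$-\Delta\Phi_i=\sum_{j\in J}a_{ij}e^{U_j}\Phi_j\quad\mbox{in }\R^2\setminus\{0\}.$$
In Case I suppose also that $\Phi_1=o(|y|)$ at $0$. Then $\Phi\equiv0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{kernel}:} Put $e_j(t)=r^2e^{U_j(r)}\le Ce^{-\kappa|t|}$ and
$$(\mathcal T\psi)_i(t)=\frac12\int_\R e^{-|t-s|}\sum_{j\in J}a_{ij}e_j(s)\psi_j(s)\,ds .$$
The Fourier coefficient $\varphi$ of $\Phi$ of order $l\ge1$ solves $-\ddot\varphi_i+l^2\varphi_i=\sum_{j\in J}a_{ij}e_j\varphi_j$, and it is $O(e^{t/2})$ on $\R$. So it is the convolution of the right hand side with $e^{-l|t|}/(2l)$. Hence $\psi_i=|\varphi_i|$ satisfies $\psi\le\mathcal T\psi$.

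If $\psi\le Ce^{\gamma t}$ on $\R$ with $\frac12\le\gamma<1$, this inequality gives the same bound with $\min(1,\gamma+\kappa/2)$ in place of $\gamma$. After finitely many steps we get $\psi\le Ce^t$.

For $i\in J$, the positive function $\zeta_i=-U_i'$ solves the equation with $l=1$. Moreover $e^t\zeta_i$ is bounded and tends to $(A\alpha)_i$ at $-\infty$. Thus $\zeta_i=(\mathcal T\zeta)_i+(A\alpha)_ie^{-t}$. By the symmetry of $A$,
$$\sum_{i\in J}\int e_i\zeta_i(\mathcal T\psi-\psi)_i=-\sum_{i\in J}(A\alpha)_i\int e^{-t}e_i\psi_i ,$$
and all the integrals converge. The left side is non-negative and the right side is non-positive, so both vanish. Therefore $\psi_i=(\mathcal T\psi)_i$ for $i\in J$, and $\psi_i=o(e^t)$ at $-\infty$ for every anchored $i$.

By Fatou's lemma,
$$\liminf_{t\to-\infty}e^{-t}\psi_i(t)\ge\frac12\int e^{-s}\sum_{j\in J}a_{ij}e_j\psi_j\,ds,\quad i\in J .$$
So $\psi_i=o(e^t)$ implies that $\psi_j\equiv0$ for all $j\in J$ with $a_{ij}>0$, and then $\psi_i\equiv0$. By Lemma \ref{radial} this spreads to all of $J$. Finally $\psi\le\mathcal T\psi=0$. $\Box$

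\medskip

Let $\phi=u-\bar u$ and $\omega(r)=r+\max_i\max_{\bar B_r}|\phi_i|$, so that $\omega\le C$ for $r\le1$. On $\partial B_r$ we have
\begin{equation}\label{lin}
F_j-\bar F_j=h_j(0)e^{\bar u_j}\Big(\phi_j+O\big(r+\max_{\partial B_r}\phi_j^2\big)\Big).
\end{equation}
In particular $r^2|F_j-\bar F_j|\le Cf\omega$.

\begin{lem}\label{half}
$\omega(r)\le C(r/R)^{1/2}\omega(R)$ for $0<r\le R\le1$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{half}:} If $R\le\epsilon$, then $|\Delta\phi|\le CR^{-2}\omega(R)$ in $B_R$ and $\phi(0)=0$. The interior gradient estimate gives $\omega(r)\le C(r/R)\omega(R)$. So it is enough to treat $\epsilon\le r\le R$.

Suppose the estimate fails. Then there are $R_k$ such that the maximum of $r^{-1/2}\omega(r)$ over $[\epsilon,R_k]$, attained at $r_k$, satisfies
$$\frac{r_k^{-1/2}\omega(r_k)}{R_k^{-1/2}\omega(R_k)}\to\infty .$$
Since $\omega$ is increasing, $R_k/r_k\to\infty$. Also $\omega(r_k)\ge(r_kR_k)^{1/2}$, so $r_k=o(\omega(r_k))$. The functions $\Phi^k(y)=\phi(r_ky)/\omega(r_k)$ therefore satisfy
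$$|\Phi^k|\le C|y|^{1/2}\ \mbox{ for }|y|\le R_k/r_k,\qquad\max_i\max_{\bar B_1}|\Phi_i^k|\to1 .$$
For $j\in J$, Lemma \ref{radial} shows that $\phi_j(r_ky)\to0$ locally uniformly in $\R^2\setminus\{0\}$. For $j\notin J$ the rescaled density tends to $0$. By (\ref{lin}), $\Phi^k$ converges to a non-zero solution $\Phi$ of the system in Lemma \ref{kernel}. In Case I the convergence is in $C^1_{loc}(\R^2)$, and $\nabla\Phi_1(0)=0$ because $\nabla u_1(0)=0$. This contradicts Lemma \ref{kernel}. $\Box$

\medskip

\noindent{\bf Proof that (1) implies (2):} We have $\phi_i=\sum_ja_{ij}(p_j-\bar p_j)+O(|x|)$ and
$$(p_j-\bar p_j)(x)=-\frac1{2\pi}\int\log\frac{|x-y|}{\max(|x|,|y|)}\,(F_j-\bar F_j)(y)\,dy .$$
The mean of the absolute value of this kernel over $|y|=e^s$ is at most $C\min(1,|x|e^{-s})$. For $|x|\le1/2$, the region $|y|\ge1$ contributes $O(|x|)$. Put
$$\Psi(t)=e^{-t}\omega(e^t),\qquad\tilde f(t)=\int_{-\infty}^te^{(s-t)/2}f(s)\,ds .$$
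Using (\ref{lin}), and Lemma \ref{half} for $s<t$, we obtain
$$\Psi(t)\le C+C\int_t^0f\Psi\,ds+C\tilde f(t)\Psi(t),\quad t\le-1 .$$
On $[t,t+1]$ we have $\tilde f\ge e^{-1/2}\tilde f(t)$ and $\Psi\ge e^{-1}\Psi(t)$. Also $\Psi\le C$ on $[-1,0]$. Hence
$$\Psi(t)\le C+C\int_t^0(f+\tilde f)\Psi\,ds,\quad t\le0 .$$
Since $\int_{-\infty}^0(f+\tilde f)\le C$, Gronwall's inequality gives $\Psi\le C$. This means that $|u-\bar u|\le C|x|$ in $B_1$.

Now let $z_i=\bar u_i+2t+\log h_i(0)$. Then $f_j=e^{z_j}(1+O(e^t))$, so $z$ solves (\ref{ode}) up to an error $O(e^t)$. The regular radial solution $V$ with $V(0)=u(0)$ satisfies the initial condition in Lemma \ref{shadow} with $\gamma=1$. Therefore $|\bar u-V|+r|\bar u'-V'|\le Cr$ for $r\le1$.

In the original variables this is (\ref{sharp}) for $|x-x^k|\le1/4$. On the rest of the disk both $u_i^k$ and $V_i^k(\cdot-x^k)$ have bounded oscillation. Theorem \ref{main} is proved. $\Box$

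\begin{rem}\label{optimal}
Let $n=1$, $a_{11}=1$, $h=e^{-e\cdot x}$ with $|e|=1$, and $u=U+e\cdot x$, where $U$ is a standard bubble concentrating at $0$. For each fixed $r<1$ the oscillation of $u$ on $\partial B(x^k,r)$ tends to $2r$. So the right side of (\ref{sharp}) cannot be replaced by $o(|x-x^k|)$.
\end{rem}

\section{Proof of Theorem \ref{compact}}

We use two facts from \cite[Chapter 9]{BCR}. A semialgebraic set is a finite disjoint union of smooth semialgebraic manifolds, called strata. The critical values of a smooth semialgebraic map from such a manifold to $\R^n$ form a semialgebraic set of dimension less than $n$.

Fix a decomposition of $\Sigma$ into strata. For $\ell\ge1$, strata $\Sigma_1,\dots,\Sigma_\ell$, and a relatively open face $\Sigma_0$ of $[0,\infty)^n$, consider the map
\begin{equation}\label{sum}
\Sigma_0\times\dots\times\Sigma_\ell\to\R^n,\qquad(\sigma^0,\dots,\sigma^\ell)\mapsto2\pi(\sigma^0+\dots+\sigma^\ell).
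\end{equation}
Let $\Gamma_A$ be the closure in $(0,\infty)^n$ of the set of critical values of all these maps. On $\Sigma$ we have $\sum_i\sigma_i\ge4/\max a_{ij}$, so only finitely many of the maps take values in a given ball. Thus $\Gamma_A$ is locally semialgebraic of dimension at most $n-1$. For $n=1$ it is the familiar set $(8\pi/a_{11})\mathbb N$.

Let $u^k$ be an unbounded sequence of solutions of (\ref{mf}) with $\rho^k\to\rho\in(0,\infty)^n$. We must show that $\rho\in\Gamma_A$. Add constants so that $\int_Mh_ie^{u_i^k}=\rho_i^k$, and let $c_i^k$ be the new mean of $u_i^k$. By elliptic estimates, $L=\frac12\max_i\max_Mu_i^k\to\infty$.

By the Brezis-Merle argument (\cite{BM}, \cite[Lemma 4.1]{LZ1}), a subsequence has a finite number $\ell\ge1$ of blowup points and is locally bounded above away from them. By Green's formula, $u_i^k=c_i^k+O(1)$ locally away from these points. Take an isothermal disk about one of them, and subtract uniformly smooth functions to remove the constant terms in (\ref{mf}). This gives a bubbling sequence. Let $\sigma^1,\dots,\sigma^\ell\in\Sigma$ be the local masses. Then $\rho=2\pi(\sigma^0+\dots+\sigma^\ell)$ with $\sigma^0\ge0$.

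By Jensen's inequality $c_i^k\le C$, so we may assume that
$$-c_i^k/L\to b_i\in[0,\infty].$$
If $\sigma_i^0>0$, then $c_i^k$ is bounded and $b_i=0$.

\begin{lem}\label{normal}
Let $\sigma$ be one of $\sigma^1,\dots,\sigma^\ell$, and let $S$ be its support. Then $b_i<\infty$ for $i\in S$, and $\sum_{i\in S}b_i\xi_i=0$ for every vector $\xi$ tangent at $\sigma$ to its stratum. If the maximum $2L$ is attained near this blowup point, then $b_i>0$ for some $i\in S$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{normal}:} We use the notation of section three. By Helly's theorem we may assume that
$$\mu^s(e^{-\tau L})\to\alpha^s(\tau)\quad(\tau>0),\qquad-L^{-1}\log|x_s-x_l|\to\tau_{sl}\in[0,\infty].$$
The components of $\alpha^s$ are non-increasing. Since $u_i\le2L+C$, they vanish for $\tau>1$.

Let $i\in S$. By (\ref{mean}),
$$\sigma_i\le o(1)+CL\exp\big(\max_{s,r}w_i^s(r)\big),$$
because the disks $B(x_s,e^{-2L})$ carry mass $o(1)$. With (\ref{w}) this shows that $\max_{s,r}w_i^s=O(\log L)$. On the other hand, by (\ref{w}) and the monotonicity of $\mu^s$,
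$$\max_rw_i^s=c_i^k+\int_0^{1/4}\big((A\mu^s(r))_i-2\big)_+\frac{dr}r+O(1).$$
Dividing by $L$, we obtain
\begin{equation}\label{b}
b_i=\max_s\int_0^1\big((A\alpha^s(\tau))_i-2\big)_+\,d\tau,\quad i\in S .
\end{equation}

Call $\tau>0$ regular if it is a continuity point of every $\alpha^s$ and differs from every $\tau_{sl}$. For regular $\tau$, the scale $e^{-\tau L}$ is admissible at $x_s$, and the mass at this scale is $\alpha=\alpha^s(\tau)$. By (\ref{atom}) and (\ref{box}), $\alpha$ minimizes $\Lambda_I$ on the box $0\le\alpha\le\sigma$. Since $\partial_i\Lambda_I=4-2(A\alpha)_i$, it follows that for $i\in S$
\begin{equation}\label{kkt}
(A\alpha)_i>2\ \Rightarrow\ \alpha_i=\sigma_i,\qquad(A\alpha)_i<2\ \Rightarrow\ \alpha_i=0 .
\end{equation}
Let $\sigma(\lambda)$, $|\lambda|<1$, be a curve in $\Sigma$ with $\sigma(0)=\sigma$ and velocity $\xi$. Let $\alpha(\lambda)$ have components $\alpha_i\sigma_i(\lambda)/\sigma_i$ for $i\in S$, and $0$ otherwise. By (\ref{box}), $\Lambda_I(\alpha(\lambda))\ge0$, with equality at $\lambda=0$. Differentiating and using (\ref{kkt}), we get
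\begin{equation}\label{orth}
\sum_{i\in S}\big((A\alpha^s(\tau))_i-2\big)_+\xi_i=0 .
\end{equation}

For regular $\tau$, the relation $\tau_{sl}>\tau$ divides the centers into classes. The vector $\alpha^s(\tau)$ depends only on the class of $s$, and the sum of these vectors over the classes is at most $\sigma$. By (\ref{kkt}), for each $i\in S$ the set $\{s:(A\alpha^s(\tau))_i>2\}$ is empty or is a single class. These sets decrease as $\tau$ increases, so one index $s$ lies in all the non-empty ones. Hence (\ref{b}) becomes
$$b_i=\int_0^1\sum_{\mathrm{classes}}\big((A\alpha^s(\tau))_i-2\big)_+\,d\tau ,$$
and (\ref{orth}) gives $\sum_{i\in S}b_i\xi_i=0$.

Finally, suppose that the maximum is attained near this point, so that $\epsilon_1$ is comparable to $e^{-L}$. Let $u_i$ be the largest component at $x_1$. By the proof of Lemma \ref{select}, $u_i\ge2L-C$ on $B(x_1,\epsilon_1)$. Hence $i\in S$ and $w_i^1(\epsilon_1)\ge-C$. The function $w_i^1$ is concave in $\log r$, and $\int e^{w_i^1}\,dr/r\le C$. So there are constants $R,c>0$ such that its slope at $R\epsilon_1$ is at most $-c$. Thus $(A\alpha^1(\tau))_i\ge2+c$ for $\tau<1$, and $b_i\ge c$ by (\ref{b}). $\Box$

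\medskip

Since $\rho_i>0$, each index lies in the support of one of $\sigma^0,\dots,\sigma^\ell$. So $b$ is a finite non-zero vector. A tangent vector to the stratum of $\sigma^l$ vanishes outside the support of $\sigma^l$, because $\Sigma\subset[0,\infty)^n$. By Lemma \ref{normal}, $b$ is therefore orthogonal to the strata through $\sigma^1,\dots,\sigma^\ell$. It is also orthogonal to the face containing $\sigma^0$. Hence the differential of (\ref{sum}) at $(\sigma^0,\dots,\sigma^\ell)$ is not onto, and $\rho\in\Gamma_A$. Theorem \ref{compact} is proved. $\Box$

\section{Appendix: The Pohozaev identity}

We derive (\ref{poh}) in a form that does not involve $A^{-1}$. By (\ref{rep}),
$$\nabla F_i=F_i\sum_ja_{ij}\nabla p_j+F_i\nabla(g_i+\log h_i).$$
Take the scalar product with $x$, sum over $i$, and integrate over $B_r$. The left side gives $2\pi f-4\pi\sum_i\mu_i$, and the last term gives $O(r)$. Since $F_i=-\Delta p_i$ and $A$ is symmetric, integration by parts yields
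$$\sum_{i,j}a_{ij}\int_{B_r}F_i\,x\cdot\nabla p_j=-\frac r2\sum_{i,j}a_{ij}\int_{\partial B_r}\big(\partial_rp_i\,\partial_rp_j-\partial_\tau p_i\,\partial_\tau p_j\big),$$
where $\partial_\tau$ is the tangential derivative. On $\partial B_r$ we have $r\partial_rp_j=-\mu_j+O(\eta)$ and $r\partial_\tau p_j=O(\eta)$. So this expression equals $-\pi\langle\mu,A\mu\rangle+O(\eta)$, and (\ref{poh}) follows. For a radial solution with constant coefficients all the error terms vanish.

\end{document}
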